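\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{remark}{\vskip6pt\noindent{\it Remark.}}{\hfill$\blacksquare$\vskip6pt}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\hh}{\mathfrak{h}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\title{\sffamily Local structure of generic\\ generalized hyper-K\"ahler manifolds}
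\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify generalized hyper-K\"ahler manifolds near any point where
the two hypercomplex structures are in general position. Those of odd
type are Courant reductions of a vector space, and are governed by one
free holomorphic function of three variables. Those of even type are
spaces of curves in a complex threefold over a quadric, whatever their
dimension.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A generalized hyper-K\"ahler manifold, or $(4,4)$-manifold, is a
Riemannian manifold $(M^{4n},g)$ with a closed 3-form $H$ and two
orthogonal hypercomplex structures, which are parallel for the metric
connections with torsion $H$ and $-H$ respectively. The notion goes
back to the work of Gates, Hull and Ro\v cek on supersymmetric sigma
models \cite{GHR}. Examples include hyper-K\"ahler manifolds, certain
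compact Lie groups, and the moduli spaces of instantons on
$S^3\times S^1$ \cite{MV,Wi}.

The basic local problem is to solve the defining equations in terms of
free data. This was done for hyper-K\"ahler metrics in \cite{HKLR},
and for commuting hypercomplex structures in \cite{GHR}. The analogous
problem for generalized K\"ahler structures was solved in \cite{LRUZ}.
When the two hypercomplex structures do not commute, superspace methods
give classes of solutions \cite{BLR,LIR,Iv,GLRR}, and
$M\times\PP^1\times\PP^1$ is known to be a generalized complex manifold
\cite{Br,GS}. To our knowledge, however, no construction has been shown
to produce all non-commuting solutions of generic type in any dimension
above four.

We solve this problem, and construct the solutions of odd type
using the method of Bursztyn, Cavalcanti and
Gualtieri \cite{BCG3}. They recover the geometry of an instanton moduli
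space by first reducing the Courant algebroid of the space of
connections. The gauge action acquires cotangent components, and the
moment map takes values in a module other than the dual of the Lie
algebra. What remains is to see that the reduced Courant algebroid, a
cohomology group, splits as the structure requires. We apply the same
scheme to a space of polynomials, with a Koszul complex in place of
their elliptic complex, and prove that it is universal in that case.

The two spheres of complex structures define a family of generalized
complex structures parametrized by the quadric $Q=\PP^1\times\PP^1$.
We call a point of $M$ \emph{regular} if the type of this family is as
small as its parity allows: either it is $1$ on all of $Q$, or it is
$0$ away from a smooth curve. Regularity is an open and dense condition
on the linear algebra at a point. A connected manifold with one regular
point is regular on a dense open set.

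In the odd case, take a holomorphic function $G(t,\zeta,\eta)$. Among
the real polynomials $\psi(\zeta,\eta)$ of bidegree $(n,n)$, consider
the solutions of
\begin{equation}\label{eq:intro}
\oint\!\!\oint \frac{\partial G}{\partial t}(\psi(\zeta,\eta),\zeta,\eta)\,
\zeta^a\eta^b\,d\zeta\,d\eta=0,\qquad 0\le a,b\le n-2 .
\end{equation}
The left-hand side is the moment map of a Courant reduction of
$\mathbb H^{n^2}$. Under a reality condition and an open condition on
$G$, the reduced space is generalized hyper-K\"ahler. Our first main
result, Theorem~\ref{thm:odd}, is that for $n\geq2$ \emph{every}
regular structure of odd type arises in this way. Its nonlinear
equations are thus solved by a contour integral.

In the even case the type jumps along a curve in $Q$, which may vary
with the point of $M$. Our second main result,
Theorem~\ref{thm:even}, is a bijection between germs of regular
structures of even type and germs of curves in complex threefolds over
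$Q$ with a twisted volume form. For $n=1$ it contains Penrose's
nonlinear graviton construction \cite{Pe}.

Several ingredients come from earlier work. Polynomials in two
projective variables, with contour integral Lagrangians, appear in
\cite{BLR,LIR}. The existence of the solutions \eqref{eq:intro} should
be credited to those papers; the converse and the description by
reduction are what we add. The characteristic curve and sheaf of a
sphere of complex structures are due to Bielawski and Schwachh\"ofer
\cite{BS}, for whom the existence of a twistor space is an additional
hypothesis. The trace pairings in Section~\ref{sec:even} are modelled
on those of Nash \cite{Na}. Our results are local, and they do not
cover nowhere regular structures, such as products.

Section~\ref{sec:ghk} sets up the spinor description of the geometry,
and Section~\ref{sec:red} states what we need about reduction. The odd
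and even cases occupy Sections~\ref{sec:odd} and~\ref{sec:even}.

\section{Generalized hyper-K\"ahler structures}\label{sec:ghk}

Let $q=(\zeta,\eta)$ be affine coordinates on $Q$, and let
$P_{a,b}=H^0(Q,\OO(a,b))$ be the space of polynomials of bidegree at
most $(a,b)$. The involution
$\sigma(\zeta,\eta)=(-1/\bar\zeta,-1/\bar\eta)$ acts on $P_{a,b}$ by
$(\sigma u)(q)=\zeta^a\eta^b\,\overline{u(\sigma q)}$. This action is
multiplicative and has square $(-1)^{a+b}$. We write $P^\R_{a,a}$ for
the real points of $P_{a,a}$. The spaces $P_{1,0}$ and $P_{0,1}$ carry
skew forms with $[1,\zeta]=[1,\eta]=1$, whose product is positive
definite on $P^\R_{1,1}$. We call a sheaf \emph{acyclic} if all its
cohomology vanishes, including $H^0$. For instance, $\OO(-1,b)$ and
$\OO(a,-1)$ are acyclic.

For a closed 3-form $H$ on $M$, the bundle $\TT M=TM\oplus T^*M$ has
its split pairing and the Courant bracket
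\begin{equation}\label{eq:courant}
[X+\xi,Y+\xi']_H=[X,Y]+\mathcal L_X\xi'-i_Yd\xi-i_Yi_XH .
\end{equation}
It acts on forms by Clifford multiplication, and we put
$d^H=d+H\wedge$.

Two orthogonal almost hypercomplex structures on $(M^{4n},g)$ amount to
two factorizations, compatible with conjugation,
\[
T_\C M=E_+\otimes P_{1,0}=E_-\otimes P_{0,1},\qquad
g=\omega_+\otimes[\,,\,]=\omega_-\otimes[\,,\,],
\]
where $(E_\pm,\omega_\pm)$ are symplectic bundles of rank $2n$. The
complex structures in the two spheres have $i$-eigenspaces
$L^+_\zeta=E_+\otimes\{\lambda:\lambda(\zeta)=0\}$ and
$L^-_\eta=E_-\otimes\{\lambda:\lambda(\eta)=0\}$. Set
\begin{equation}\label{eq:L}
\LL_q=\{v+gv:v\in L^+_\zeta\}\oplus\{v-gv:v\in L^-_\eta\}\subset\TT_\C M .
\end{equation}

\begin{definition}
These data form a \emph{generalized hyper-K\"ahler structure} if
$\LL_q$ is involutive for every $q\in Q$.
\end{definition}

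By \cite{Gu2}, this says that each complex structure of the first
sphere forms a generalized K\"ahler structure with each one of the
second. Equivalently, the two spheres are integrable and are parallel
for the two metric connections with torsion $\pm H$. In particular,
with one fixed sign, $H=\pm d^c_I\omega_I$ for all $I$ in the first
sphere. Isomorphisms are required to preserve $g$ and every
$L^+_\zeta$, $L^-_\eta$.

\begin{lemma}\label{lem:basic}
A generalized hyper-K\"ahler structure is real analytic. If $n\ge2$
and $\phi g$ is generalized hyper-K\"ahler for the same complex
structures, with $\phi>0$, then $\phi$ is locally constant.
\end{lemma}

\begin{proof}
Let $I$ belong to the first sphere. Then $(g,I)$ is pluriclosed, and
its Bismut--Ricci form vanishes because the Bismut holonomy lies in
$Sp(n)$. In holomorphic coordinates, the $(1,1)$ part of this equation
is an analytic quasilinear elliptic system for $g$ \cite{ST}. So $g$ is
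analytic \cite{Mo}. Hence so are $H$, the two connections, and their
parallel tensors.

For the second claim, let $I,J$ be anticommuting members of the first
sphere. Comparing torsions gives
$Id\phi\wedge\omega_I=Jd\phi\wedge\omega_J$. Choose a unit vector $v$
orthogonal to the quaternionic span of $\nabla\phi$. On
$(I\nabla\phi,v,Iv)$ the left side equals $\pm|d\phi|^2$ and the right
side vanishes.
\end{proof}

We may therefore extend all tensors holomorphically to a local
complexification $M^c$. In what follows, $d$ denotes the differential
along $M$ or $M^c$, unless stated otherwise.

Fix $x\in M$ and write $T=T_xM\otimes\C$. The spaces $\LL_q$ at $x$
form the holomorphic bundle
\[
\LL=E_+(-1,0)\oplus E_-(0,-1)
\]
over $Q$, which is acyclic. The square of its line of pure spinors is
$\det\LL\otimes\det T^*$, so that line is $\OO(-n,-n)$. Hence the pure
spinors are generated by a form
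\[
\rho=\rho_0+\rho_1+\dots\in\wedge^\bullet T^*\otimes P_{n,n}
\]
which vanishes at no point of $Q$ and is unique up to scale. Since
$\overline{\LL_{\sigma q}}=\LL_q$, we may choose $\rho$ real, and
analytic in $x$. It is either even or odd.

\begin{lemma}\label{lem:e}
There is a real section $e$ of $\TT M$, independent of $q$, such that
$d^H\rho=e\cdot\rho$.
\end{lemma}

\begin{proof}
Involutivity of $\LL_q$ is equivalent to
$d^H\rho(q)\in\TT_\C M\cdot\rho(q)$ \cite{Gu1}. At each point of $M$
this defines a holomorphic section of $\TT_\C M/\LL$ over $Q$. As $\LL$
is acyclic, the section has a unique constant lift $e$. It is real by
uniqueness.
\end{proof}

The \emph{type} at $(x,q)$ is the lowest degree occurring in $\rho(q)$.
It equals the corank of the anchor $\LL_q\to T$, whose image is
$\D_q=L^+_\zeta+L^-_\eta$. So it also equals
$\dim(L^+_\zeta\cap L^-_\eta)$.

\begin{definition}
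The point $x$ is \emph{regular of odd type} if $\rho$ is odd and
$\rho_1$ has no zero on $Q$. It is \emph{regular of even type} if
$\rho$ is even and $\rho_0$ vanishes transversally on $Q$. In that case
$S_x=\{\rho_0=0\}$ is the \emph{characteristic curve}.
\end{definition}

In a standard chart of the isotropic Grassmannian, $\rho_0$ is the
Pfaffian of a skew matrix whose corank is the type. So the type is
exactly $2$ along a smooth characteristic curve.

\begin{proposition}\label{prop:generic}
Among pairs of orthogonal hypercomplex structures on $\R^{4n}$, the
regular ones form an open dense set, and both parities occur. On a
connected generalized hyper-K\"ahler manifold, the regular points form
an open set which is empty or dense.
\end{proposition}

\begin{proof}
Move the second structure by $h\in O(4n)$. The maximal isotropic
subspaces meeting a given one in dimension $j$ have complex codimension
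$j(j-1)/2$, and $O(4n)$ acts transitively on maximal isotropic
subspaces. By Sard's theorem, for almost every $h$ the map
$q\mapsto(L^+_\zeta,hL^-_\eta)$ is transverse to all these strata. It
then misses those with $j\geq3$ and is regular. A reflection changes
the parity. Finally, failure of regularity is a closed algebraic
condition on the coefficients of $\rho_0$ or $\rho_1$, and these are
analytic on $M$.
\end{proof}

Where the type is zero, $\rho=\rho_0e^\beta$ with
$\beta=\rho_2/\rho_0$, and
\begin{equation}\label{eq:beta}
i_v\beta=\mp gv\quad\text{for }v\in L^\pm .
\end{equation}
Involutivity then means $d\beta=-H$. The next lemma is pure linear
algebra.

\begin{lemma}\label{lem:dbeta}
At a point $q_0$ of type zero, $\partial_{\zeta_0}\beta$ annihilates
$L^-_{\eta_0}$, and for $u,u'\in E_+$
\[
(\partial_{\zeta_0}\beta)\big(u\otimes(\zeta-\zeta_0),\,u'\otimes(\zeta-\zeta_0)\big)=2\omega_+(u,u').
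\]
The same holds for $\partial_{\eta_0}\beta$, with $L^+$ and $L^-$
exchanged and $-\omega_-$ in place of $\omega_+$.
\end{lemma}

\begin{proof}
The first claim holds because $L^-_{\eta_0}$ does not depend on
$\zeta_0$. Let $v,v'$ be the two arguments, so that
$\dot v=-u\otimes1$. Differentiating \eqref{eq:beta} for $v$, and then
using it for $v'$, gives
$\dot\beta(v,v')=-g(\dot v,v')-\beta(\dot v,v')=-2g(\dot v,v')=2\omega_+(u,u')$.
The other case is identical.
\end{proof}

\section{Generalized reduction}\label{sec:red}

We use the reduction procedure of \cite{BCG1,BCG2}, in the form stated
in \cite[\S3]{BCG3}. Let a connected group $\Gamma$, with Lie algebra
$\kk$, act on a manifold $\A$ carrying a closed 3-form $H$.
\emph{Reduction data} consist of:
\begin{enumerate}
\item[(1)] a bracket preserving lift $k\mapsto X_k+\xi_k$ of the
  infinitesimal action to sections of $\TT\A$, with isotropic image,
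  such that $d\xi_k+i_{X_k}H=0$;
\item[(2)] an equivariant map $\mu:\A\to\hh^*$ to a $\Gamma$-module,
  such that $0$ is a regular value and $\Gamma$ acts freely and
  properly on $\mu^{-1}(0)$.
\end{enumerate}
Let $\KK\subset\TT\A|_{\mu^{-1}(0)}$ be spanned by the lift and by the
forms $d\langle\mu,\phi\rangle$, $\phi\in\hh$.

\begin{theorem}[Courant reduction \cite{BCG1,BCG2}]\label{thm:red}
The quotient $(\KK^\perp/\KK)/\Gamma$ is an exact Courant algebroid
over $\mu^{-1}(0)/\Gamma$. If $\LL\subset\TT_\C\A$ is an invariant,
involutive, maximal isotropic subbundle, and $\LL\cap\KK^\perp_\C$ has
constant rank, then its image in the complexified quotient is
involutive and maximal isotropic.
\end{theorem}

No metric enters this statement. We may thus reduce an indefinite
structure, and ask for positivity only on the quotient.

\section{Structures of odd type}\label{sec:odd}

Throughout this section $n\geq2$ and $W=P_{n-1,n-1}$. Let
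$G(t,\zeta,\eta)$ be holomorphic near $\{0\}\times S^1\times S^1$. For
$\psi\in P_{n,n}$ near $0$ and $j\geq1$, define
$\Lambda_j(\psi)\in P_{jn-2,jn-2}^*$ by
\[
\Lambda_j(\psi)(u)=\frac1{(2\pi i)^2}\oint\!\!\oint_{|\zeta|=|\eta|=1}
\partial_t^jG(\psi(\zeta,\eta),\zeta,\eta)\,u(\zeta,\eta)\,d\zeta\,d\eta .
\]
We omit the argument $\psi$ when it is clear. Differentiation gives
\begin{equation}\label{eq:chain}
\partial_v\Lambda_j(u)=\Lambda_{j+1}(vu),\qquad v\in P_{n,n}.
\end{equation}
Put
$G^\sigma(t,q)=\overline{G(\bar t/(\bar\zeta\bar\eta)^n,\sigma q)}$.
This is an antilinear involution, and replacing $G$ by $G^\sigma$
conjugates $\Lambda_j(\psi)(u)$ for real $\psi$ and $u$. We call $G$
\emph{real} if $G^\sigma=G$.

\begin{definition}
A real function $G$ is \emph{admissible} if $\Lambda_1(0)=0$ and the
symmetric form $(a,b)\mapsto\Lambda_2(0)(ab)$ on $W^\R$ has signature
$\big(\tfrac{n(n+1)}2,\tfrac{n(n-1)}2\big)$.
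\end{definition}

These conditions involve only the terms of $G$ of degree at most two in
$t$. Let $M_G$ be the germ at $0$ of
$\{\psi\in P^\R_{n,n}:\Lambda_1(\psi)=0\}$.

\begin{theorem}\label{thm:odd}\
\begin{itemize}
\item[(a)] If $G$ is admissible, then $M_G$ is a generalized
  hyper-K\"ahler manifold of dimension $4n$, regular of odd type. It is
  a Courant reduction of an open subset of $\mathbb H^{n^2}$.
\item[(b)] Near a regular point of odd type, every generalized
  hyper-K\"ahler manifold of dimension $4n$ is isomorphic to some $M_G$
  with $G$ admissible.
\item[(c)] The germ of the embedding into $P^\R_{n,n}$ is determined by
  the structure up to a real factor.
\end{itemize}
\end{theorem}

The proof occupies the next four subsections. In the first three we
assume only that $G$ is real, that $\Lambda_1(0)=0$, and that
$\Lambda_2(0)$ is nondegenerate on $W$.

\subsection{The unreduced space}

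Let $m:W\otimes P_{1,1}\to P_{n,n}$ be multiplication. Let $\A$ be the
preimage, in $W^\R\otimes P^\R_{1,1}\cong\mathbb H^{n^2}$, of a small
ball about $0$. We pull back the $\Lambda_j$ to $\A$ by $m$. For
constant vectors $v_i=a_i\otimes\lambda_i\lambda_i'$, with $a_i\in W$,
$\lambda_i\in P_{1,0}$ and $\lambda_i'\in P_{0,1}$, define
\[
g(v_1,v_2)=\Lambda_2(a_1a_2)\,[\lambda_1,\lambda_2]\,[\lambda_1',\lambda_2'].
\]
This is an indefinite metric. It is compatible with two constant,
commuting hypercomplex structures, for which $E_+=W\otimes P_{0,1}$ and
$E_-=W\otimes P_{1,0}$. It is a model of the kind studied in
\cite{GHR}.

Put $A_1=[\lambda_2,\lambda_3]\lambda_1$. Define $A_2,A_3$ cyclically,
and define $A_i'$ in the same way from the $\lambda_i'$. Then
$\sum A_i=\sum A'_i=0$. With $\ell(u)=\Lambda_3(a_1a_2a_3u)$, equation
\eqref{eq:chain} gives $\partial_{v_1}g(v_2,v_3)=\ell(A_1A_1')$. Set
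\[
H(v_1,v_2,v_3)=\ell(A_1A_2'-A_2A_1').
\]
This is skew in its three arguments. Since
$d(gv_1)(v_2,v_3)=\ell(A_2A_2'-A_3A_3')$, we obtain
\begin{equation}\label{eq:key}
\begin{aligned}
(d(gv_1)+i_{v_1}H)(v_2,v_3)&=-\ell\big((A_1+2A_2)A_1'\big),\\
(-d(gv_1)+i_{v_1}H)(v_2,v_3)&=\ell\big(A_1(A_1'+2A_2')\big).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:ambient}
The form $H$ is closed, and the bundles $\LL_q$ on $\A$ defined by
\eqref{eq:L} are involutive.
\end{lemma}

\begin{proof}
By \eqref{eq:chain}, $dH$ is obtained by applying
$\Lambda_4(a_1a_2a_3a_4\,\cdot\,)$ to an
$SL_2\times SL_2$-equivariant map $\wedge^4P_{1,1}\to P_{2,2}$. Any
such map is zero.

For signs $s,s'$, the bracket $[v_1+s\,gv_1,v_2+s'gv_2]_H$ is a 1-form.
Its value on $v_3$ is
\[
s'\ell(A_1A_1')-(s\,d(gv_1)+i_{v_1}H)(v_2,v_3).
\]
We must show that this vanishes for three generators of $\LL_q$. The
obstruction to involutivity is totally skew, so we may assume that
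$v_2,v_3$ lie in the same one of $L^\pm$. If they lie in $L^+_\zeta$,
then $A_1=0$. By \eqref{eq:key} this settles the case $s=-1$. If $s=1$,
then $v_1\in L^+_\zeta$, so $A_2=0$ as well. If they lie in $L^-_\eta$,
the same argument applies to $A_1'$ and $A_2'$.
\end{proof}

\subsection{Extending the translation action}

The real points $\Gamma$ of $\kk=\ker m$ act on $\A$ by translations,
preserving all the structure. The map $m$ is the tensor product of two
surjective multiplication maps, one in each variable. Hence
$\kk=\kk_++\kk_-$, where
\begin{align*}
\kk_+&=\ker(W\otimes P_{0,1}\to P_{n-1,n})\otimes P_{1,0},\\
\kk_-&=\ker(W\otimes P_{1,0}\to P_{n,n-1})\otimes P_{0,1}.
\end{align*}
Each summand has dimension $2n(n-1)$. Their intersection is identified
with $\hh=P_{n-2,n-2}$ by
\[
\phi\mapsto k_\phi=\phi\otimes\zeta\eta-\zeta\phi\otimes\eta-\eta\phi\otimes\zeta+\zeta\eta\phi\otimes1 .
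\]
So we have a Koszul resolution
\[
0\to\hh\to\kk_+\oplus\kk_-\to W\otimes P_{1,1}\to P_{n,n}\to0 .
\]
Choose a real complement $\kk'$ to $\kk_+\cap\kk_-$ in $\kk_-$. Lift
the action by $k\mapsto k+gk$ on $\kk_+$, and by $k\mapsto k-gk$ on
$\kk'$. As moment map take
\[
\mu=\Lambda_1:\A\to(\hh^\R)^*,
\]
with trivial action on $\hh$.

\begin{proposition}\label{prop:data}
These are reduction data, and
\[
\KK_\C=\{k+gk:k\in\kk_+\}\oplus\{k-gk:k\in\kk_-\}.
\]
\end{proposition}

\begin{proof}
The first line of \eqref{eq:key} depends on $a_1$ and $\lambda_1'$ only
through their product. It therefore vanishes for $v_1\in\kk_+$.
Likewise, the second line vanishes for $v_1\in\kk_-$. This is the
condition $d\xi_k+i_kH=0$. The bracket of two lifts is then
$\mathcal L_k\xi_{k'}$, which is zero by invariance.

The kernel of $W\otimes P_{0,1}\to P_{n-1,n}$ consists of the elements
$w\otimes\eta-\eta w\otimes1$, with $w\in P_{n-1,n-2}$. Moreover,
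\begin{equation}\label{eq:null}
\omega_+(w\otimes\eta-\eta w\otimes1,\ a\otimes\lambda')=-\Lambda_2(wa\lambda').
\end{equation}
So this kernel is isotropic, and $\kk_+$ is $g$-null. The same is true
of $\kk_-$. As the graphs of $g$ and $-g$ are orthogonal, the lift is
isotropic.

Applying the computation \eqref{eq:null} in both variables gives
$g(k_\phi,v)=\Lambda_2(\phi\,m(v))$. By \eqref{eq:chain}, this says
that $gk_\phi=d\langle\mu,\phi\rangle$. Hence $\mu$ is a submersion,
and $\KK$ is as stated.
\end{proof}

\subsection{The reduced Courant algebroid}

The reduced manifold is $\mu^{-1}(0)/\Gamma=M_G$, of dimension
$(n+1)^2-(n-1)^2=4n$. By Proposition~\ref{prop:data}, the reduced
Courant algebroid splits orthogonally as $V_+\oplus V_-$, where $V_\pm$
is $\kk_\pm^\perp/\kk_\pm$ with the pairing $\pm g$. By
\eqref{eq:null}, the complexifications of $V_+$ and $V_-$ are
$E_+^{red}\otimes P_{1,0}$ and $E_-^{red}\otimes P_{0,1}$, where
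\begin{equation}\label{eq:Ered}
\begin{aligned}
E_+^{red}&=\{u\in P_{n-1,n}:\Lambda_2(uP_{n-1,n-2})=0\},\\
E_-^{red}&=\{u\in P_{n,n-1}:\Lambda_2(uP_{n-2,n-1})=0\}.
\end{aligned}
\end{equation}
Both have rank $2n$, and the anchor is multiplication of polynomials.

The intersection $\LL_q\cap\KK_\C^\perp$ has constant rank. Its image
is the sum of the subbundles of $V_+$ and $V_-$ defined by $\zeta$ and
$\eta$. By Theorem~\ref{thm:red} and Lemma~\ref{lem:ambient}, this sum
is involutive.

Suppose that the anchor maps $V_+$ isomorphically onto $TM_G$. Then
there is an isotropic splitting of the reduced Courant algebroid in
which $V_\pm$ are the graphs of $\pm g_{red}$, for a nondegenerate
symmetric tensor $g_{red}$. If $g_{red}$ is positive, we obtain a
generalized hyper-K\"ahler structure.

\begin{proof}[Proof of Theorem~\ref{thm:odd}(a)]
If $\Lambda_2$ has signature $(r,s)$ on $W^\R$, then $V_+$ has
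signature
\[
\big(4r-2n(n-1),\ 4s-2n(n-1)\big).
\]
So admissibility says exactly that $V_+$ is positive definite. In that
case $V_+$ meets the isotropic subbundle $T^*M_G$ trivially, and the
discussion above applies.

It remains to compute the type. An element of
$L^+_{\zeta_0}\cap L^-_{\eta_0}$ is a polynomial
$(\zeta-\zeta_0)(\eta-\eta_0)w$ with $w\in W$. By \eqref{eq:Ered}, the
condition on $w$ is that it be $\Lambda_2$-orthogonal to
\[
(\eta-\eta_0)P_{n-1,n-2}+(\zeta-\zeta_0)P_{n-2,n-1}.
\]
This is the hyperplane of elements of $W$ vanishing at $q_0$. So the
type is $1$. The argument is the same at points at infinity.
\end{proof}

\subsection{Every regular structure is a reduction}

Now let $x$ be a regular point of odd type on an arbitrary generalized
hyper-K\"ahler manifold $M$. We shrink $M$ around $x$ as needed. At
each point of $M$, the anchor fits into an exact sequence on $Q$,
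\begin{equation}\label{eq:four}
0\to\OO(-n,-n)\to\LL\to T\otimes\OO\xrightarrow{\ \rho_1\ }\OO(n,n)\to0 ,
\end{equation}
and the kernel of $\rho_1$ is $\D$. Let
$\Lambda\in H^2(Q,\OO(-2n,-2n))=P^*_{2n-2,2n-2}$ be the class of this
extension.

\begin{lemma}\label{lem:yoneda}
The form $\Lambda(ab)$ on $W$ is nondegenerate. The map
$\rho_1:T\to P_{n,n}$ is injective, and $\rho_1(T)\,P_{n-2,n-2}$ spans
$\ker\Lambda$. Moreover, $\rho_1$ identifies $E_\pm$ with the spaces
\eqref{eq:Ered} defined by $\Lambda$, and it identifies both
factorizations of $T$ with multiplication.
\end{lemma}

\begin{proof}
In each twist of \eqref{eq:four}, the composite of the two connecting
maps is cup product with $\Lambda$. After twisting by $(-1,-1)$, the
two middle terms are acyclic. So $\Lambda:W\to W^*$ is an isomorphism.
Without twisting, $\LL$ is acyclic and $H^1(\OO(-n,-n))=0$. So
$H^0(\D)=0$, and $\rho_1$ is injective. After twisting by $(n-2,n-2)$,
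the middle terms have no higher cohomology, and we get the exact
sequence
\[
T\otimes P_{n-2,n-2}\to P_{2n-2,2n-2}\xrightarrow{\ \Lambda\ }H^2(\OO(-2,-2))=\C .
\]

Finally, $\rho_1$ factors through $(T\otimes\OO)/L^+=E_+(1,0)$. It is
therefore induced, through multiplication, by an injective map
$E_+\to P_{n-1,n}$. Since $P_{1,0}P_{n-2,n-2}=P_{n-1,n-2}$, the image
lies in the first space in \eqref{eq:Ered}. Both have dimension $2n$,
so they agree. The argument for $E_-$ is the same.
\end{proof}

\begin{lemma}\label{lem:closed}
After rescaling, $d^H\rho=0$. Hence $\rho_1=d\psi$ for an embedding
$\psi:M\to P^\R_{n,n}$ with $\psi(x)=0$.
\end{lemma}

\begin{proof}
Write $e=X+\xi$ in Lemma~\ref{lem:e}. The equation in degree zero is
$\rho_1(X)=0$, so $X=0$. Applying $d^H$ to $d^H\rho=\xi\wedge\rho$
gives $d\xi\wedge\rho_1(q)=0$ for all $q$. The forms $\rho_1(q)$ span
$T^*$, so $d\xi=0$. Write $\xi=df$, and replace $\rho$ by $e^{-f}\rho$.
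\end{proof}

\begin{lemma}\label{lem:G}
There is a real function $G$ such that $\Lambda_1\circ\psi=0$ on $M$
and $\Lambda_2(0)\ne0$.
\end{lemma}

\begin{proof}
For each $q$ we have $\rho=d\psi\wedge e^\beta$. Here $\beta$ is a
well-defined 2-form on $\D_q=\ker d\psi(q)$, and it satisfies
\eqref{eq:beta} on $\D_q$. The equation $d^H\rho=0$ gives
$d\psi\wedge(d\beta+H)=0$. Write $H=dB$. Then $\beta+B$ is closed on
the level sets of $\psi(q)$ in $M^c$.

Let $D_0,D_\infty\subset\PP^1$ be the closed discs bounded by the unit
circle. On each bidisc $D_r\times D_s$, the bundles $\OO(n,n)$ and $\D$
are trivial and $\D$ has a complement. So $\psi(q)$ is part of a system
of coordinates on $M^c$, centred at $x$ and holomorphic in $q$. The
Poincar\'e lemma in the remaining coordinates gives 1-forms
$\alpha_{rs}$ on $M^c$, holomorphic for $q$ near $D_r\times D_s$, with
$d\alpha_{rs}=\beta+B$ on $\D$. Applying it again gives
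\[
\alpha_{r0}-\alpha_{r\infty}=h_r\,d\psi-df_r,\qquad
\alpha_{0s}-\alpha_{\infty s}=h'_s\,d\psi-df'_s,
\]
for $q$ near $D_r\times S^1$ and $S^1\times D_s$ respectively. Here
$f_r,f'_s$ are functions, and $h_r,h'_s$ are sections of $\OO(-n,-n)$.
Near the torus $S^1\times S^1$ it follows that
\[
d(f_0-f_\infty-f'_0+f'_\infty)=(h_0-h_\infty-h_0'+h'_\infty)\,d\psi .
\]
Thus $f_0-f_\infty-f_0'+f'_\infty=G(\psi(q),q)$ for some holomorphic
function $G$, and
\begin{equation}\label{eq:Gprime}
\partial_tG(\psi(q),q)=h_0-h_\infty-h'_0+h'_\infty .
\end{equation}
Let $u\in P_{n-2,n-2}$. Then $h_ru\,d\zeta\wedge d\eta$ is a
holomorphic 2-form near the solid torus $D_r\times S^1$, so its
integral over the boundary is zero. The same holds for $h'_s$. Hence
$\Lambda_1\circ\psi=0$.

To study $\Lambda_2(0)$, consider at $x$ the exact sequence
\[
0\to\OO(-2n,-2n)\xrightarrow{\rho_1}T^*(-n,-n)\xrightarrow{\wedge\rho_1}
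\wedge^2T^*\otimes\OO\to\wedge^2\D^*\to0 .
\]
We compute cohomology with the Mayer--Vietoris complex of the four
bidiscs, the four solid tori and the torus. All of these are Stein
compact sets. The forms $d\alpha_{rs}$ lift the section $\beta+B$ of
$\wedge^2\D^*$. Their differences are $dh_r\wedge\rho_1$ and
$dh'_s\wedge\rho_1$. By \eqref{eq:Gprime}, the alternating sum of the
$dh_r$ and $dh'_s$ is $\partial_t^2G\,\rho_1$. So, up to sign,
$\Lambda_2(0)$ is the image of $\beta+B$ under the two connecting maps.

The second connecting map is injective, since $H^1(\OO(-n,-n))=0$. If
$\Lambda_2(0)$ were zero, then $\beta$ would be the restriction of a
2-form $b\in\wedge^2T^*$ independent of $q$. By \eqref{eq:beta},
$b(v,w)=-g(v,w)$ for all $v\in L^+_\zeta$ and $w\in L^-_\eta$. As
$\zeta$ and $\eta$ vary independently, each family spans $T$. So
$b=-g$, which is absurd.

Finally, the real functions $(G+G^\sigma)/2$ and $(G-G^\sigma)/2i$ both
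satisfy $\Lambda_1\circ\psi=0$. At least one of them has
$\Lambda_2(0)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}(b) and (c)]
Take $G$ as in Lemma~\ref{lem:G}. Differentiating
$\Lambda_1\circ\psi=0$ shows that $\Lambda_2$ annihilates
$\rho_1(T)P_{n-2,n-2}$ at every point of $M$. By
Lemma~\ref{lem:yoneda}, $\Lambda_2$ is a multiple of $\Lambda$, and the
multiple is nonzero near $x$. So $\Lambda_2(0)$ is nondegenerate, and
the reduction above is defined. By dimension, $\psi$ identifies the
germ of $M$ with $M_G$.

Lemma~\ref{lem:yoneda} also shows that the anchors of $V_\pm$ are
isomorphisms, and that the reduced structure has the same spaces
$L^\pm$ as the given one. These spaces are maximal isotropic for both
$g$ and $g_{red}$. Hence $g^{-1}g_{red}$ preserves them, and so it
preserves $\D$. It therefore acts on the line bundle
$(T\otimes\OO)/\D=\OO(n,n)$ by a scalar $\phi$. As $T$ injects into the
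sections of this bundle, $g_{red}=\phi g$.

Replacing $G$ by $-G$ if necessary, we have $\phi>0$. Then $V_+$ is
positive, so $G$ is admissible. By Lemma~\ref{lem:basic}, $\phi$ is
constant, and dividing $G$ by $\phi$ proves (b).

For (c), let $\psi'$ be any embedding given by an isomorphism with some
$M_{G'}$. By \eqref{eq:Ered}, $d\psi'(q)$ annihilates $\D_q$. So
$d\psi'=c\,d\psi$, where $c$ is holomorphic on $Q$ and hence is a
function on $M$. Then $dc\wedge d\psi(q)=0$ for all $q$, so $c$ is
constant.
\end{proof}

\subsection{Example: Deformations of flat space}

By Proposition~\ref{prop:generic}, $\R^{4n}$ has constant structures
which are regular of odd type. So admissible functions exist, and their
terms of degree at least three in $t$ can be changed freely.

\begin{corollary}\label{cor:many}
For every $n\geq2$, the germs of regular structures of odd type on
$\R^{4n}$ with $H\neq0$ have infinitely many moduli.
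\end{corollary}

\begin{proof}
For $j\ge2$, add to $G$ a real term $t^{j+1}c(\zeta,\eta)$. This
preserves the $(j-1)$-jet of $M_G$. It changes the $j$-jet whenever
$\oint\!\oint c\,v^ju\,d\zeta\,d\eta\neq0$ for some $v\in T_0M_G$ and
$u\in P_{n-2,n-2}$, and such a $c$ exists for every $j$. Now apply
Theorem~\ref{thm:odd}(c).

If $H=0$, then both hypercomplex structures are parallel for the
Levi-Civita connection. So the subspace $\rho_1(T)\subset P_{n,n}$ is
constant, and $M_G$ is linear. Every nonlinear $M_G$ thus has $H\ne0$.
\end{proof}

For $n=2$ this is very concrete. The space $P^\R_{2,2}$ is the space of
real $3\times3$ matrices, and $M_G$ is a hypersurface in it. The
squaring map $W^\R=\mathbb H\to P^\R_{2,2}$ is a multiple of
$w\mapsto(y\mapsto wy\bar w)$, which has trace
$3(\operatorname{Re}w)^2-|\operatorname{Im}w|^2$. So the trace is an
admissible $\Lambda_2(0)$, up to sign. The quadratic terms of
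$\Lambda_1$ are the linear functions of $\psi^2\in P_{4,4}$. They are
spanned by the forms $\tr(A\psi B\psi^t)$, with $A$ and $B$ symmetric
and traceless. Hence, for any such $A\neq0$, the quadric
\[
\tr\psi+\tr(A\psi A\psi^t)=0
\]
in $\R^9$ is generalized hyper-K\"ahler near the origin. It is not
linear, since its quadratic term is positive on the tangent vector
$\psi=A$. So it has $H\neq0$.

\section{Structures of even type}\label{sec:even}

In the even case the anchor is generically an isomorphism. As in
\cite[\S4.4]{BCG3}, the information lies on the locus where it
degenerates. Here $n\geq1$.

\begin{definition}\label{def:datum}
A \emph{twistor datum} consists of:
\begin{enumerate}
\item[(1)] a complex threefold $Z$ and a holomorphic map $p:Z\to Q$;
\item[(2)] a nowhere vanishing section $\Omega$ of
  $K_Z\otimes p^*K_Q^{-1}=K_Z(2,2)$;
\item[(3)] an antiholomorphic involution of $Z$ which covers $\sigma$
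  and preserves $\Omega$;
\item[(4)] an invariant compact curve $C\subset Z$ which $p$ embeds as
  a smooth curve of bidegree $(n,n)$, and whose normal bundle $N$ has
  $N(-1,-1)$ and $N(-2,0)$ acyclic.
\end{enumerate}
\end{definition}

We consider only the germ of $Z$ along $C$. In affine coordinates,
$\Omega$ is a 3-form with double poles over $\zeta=\infty$ and
$\eta=\infty$. It gives a pairing $\Omega:\wedge^2N\cong K_C(2,2)$. By
Serre duality, $N(0,-2)$ is then acyclic too. Put
\[
E_+=H^0(N(-1,0)),\qquad E_-=H^0(N(0,-1)).
\]
Riemann--Roch gives $\chi(N(a,b))=2n(a+b+2)$. Also, $H^1$ vanishes for
$N(-1,0)$, $N(0,-1)$ and $N$, since it vanishes for $N(-1,-1)$. So
$\dim E_\pm=2n$. The sequence
$0\to N(-2,0)\to N(-1,0)\otimes P_{1,0}\to N\to0$ and its counterpart
in $\eta$ show that
\begin{equation}\label{eq:factor}
H^0(N)=E_+\otimes P_{1,0}=E_-\otimes P_{0,1}.
\end{equation}

For $u,u'\in E_+$, the trace of the 1-form $\Omega(u,u')$ under
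$\eta:C\to\PP^1$ has at most one double pole, at infinity. It therefore
equals $\omega_+(u,u')\,d\eta$ for a constant $\omega_+(u,u')$.
Explicitly, for any $\eta_0$,
\[
\omega_+(u,u')=\sum_{\eta=\eta_0}\Res\frac{\Omega(u,u')}{\eta-\eta_0}.
\]
Define $\omega_-$ on $E_-$ in the same way, using $\zeta$. We call the
datum \emph{positive} if $\omega_+\otimes[\,,\,]$ is positive definite
on the real sections of $N$.

\begin{theorem}\label{thm:even}
Germs of generalized hyper-K\"ahler $4n$-manifolds at regular points of
even type correspond bijectively, up to isomorphism, to positive
twistor data. The manifold is the space of real deformations of $C$ in
$Z$, and its metric is $\omega_+\otimes[\,,\,]$.
\end{theorem}

\subsection{The space of curves}

Fix a positive twistor datum. Since $H^1(N)=0$, Kodaira's theorem
\cite{Ko} gives a complete family of curves $C_y\subset Z$,
parametrized by a complex manifold $M^c$ with $T_yM^c=H^0(C_y,N)$.
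Nearby curves satisfy the same vanishing conditions. The real curves
form a real $4n$-manifold $M$, and \eqref{eq:factor} gives two almost
hypercomplex structures on it. The spaces $L^+_{\zeta_0}$ and
$L^-_{\eta_0}$ consist of the sections vanishing on the divisors
$\zeta=\zeta_0$ and $\eta=\eta_0$.

Condition (3) reads $\overline{\sigma^*\Omega}=\Omega/(\zeta\eta)^2$.
Together with $\overline{\sigma^*d\eta}=d\eta/\eta^2$, it shows that
$g=\omega_+\otimes[\,,\,]$ is real on $M$.

\begin{lemma}\label{lem:same}
We have $\omega_+\otimes[\,,\,]=\omega_-\otimes[\,,\,]$.
\end{lemma}

\begin{proof}
Choose $q_0\notin p(C)$ generic. Write a section $v$ of $N$ as
\[
v=u_0+(\zeta-\zeta_0)u_1=w_0+(\eta-\eta_0)w_1,\qquad u_i\in E_+,\ w_i\in E_- .
\]
The two quadratic forms take the values $2\omega_+(u_0,u_1)$ and
$2\omega_-(w_0,w_1)$ on $v$. The meromorphic 1-form
\[
\frac{\Omega(u_0,w_0)}{(\zeta-\zeta_0)(\eta-\eta_0)}
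\]
has poles only on the two divisors. Where $\eta=\eta_0$ we have
$w_0=v$, and the residues sum to $\omega_+(u_0,u_1)$. Where
$\zeta=\zeta_0$ we have $u_0=v$, and they sum to $-\omega_-(w_0,w_1)$.
The residue theorem completes the proof.
\end{proof}

\begin{proposition}\label{prop:curves}
The manifold $M$ is generalized hyper-K\"ahler, and is regular of even
type with characteristic curves $p(C_y)$.
\end{proposition}

\begin{proof}
For $q_0\notin p(C_y)$ we have
$L^+_{\zeta_0}\cap L^-_{\eta_0}\cong H^0(N(-1,-1))=0$. So the type is
zero, and \eqref{eq:beta} defines a 2-form $\beta$. By
Lemma~\ref{lem:dbeta},
\begin{equation}\label{eq:residue}
(\partial_{\zeta_0}\beta)(v,v')=2\sum_{\eta=\eta_0}\Res
\frac{\Omega(v,v')}{(\zeta-\zeta_0)^2(\eta-\eta_0)} ,
\end{equation}
since both sides annihilate $L^-_{\eta_0}$ and they agree on
$L^+_{\zeta_0}$.

Suppose that $C_y$ meets the surface $Z_{\eta_0}=\{\eta=\eta_0\}$
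transversally, at points $z_1(y),\dots,z_n(y)$. Then the right-hand
side of \eqref{eq:residue} is $2\sum z_j^*\varpi$. Here $\varpi$ is the
Poincar\'e residue of $\Omega/((\zeta-\zeta_0)^2(\eta-\eta_0))$ on
$Z_{\eta_0}$. It is a holomorphic 2-form on a surface, so it is closed.
By continuity, $\partial_{\zeta_0}d\beta=0$ for all $\eta_0$. By
Lemma~\ref{lem:same}, the same argument gives
$\partial_{\eta_0}d\beta=0$.

Hence $H=-d\beta$ is independent of $q_0$, and is a closed 3-form on
all of $M^c$. It is real on $M$, because
$\overline{\beta_{\sigma q}}=\beta_q$. So $\LL_q$ is involutive
wherever the type is zero, and by continuity it is involutive
everywhere.

Since $H^1(N(-1,0))=0$, the bundle $N$ is globally generated. For
$q\in p(C_y)$, evaluation at $q$ maps $T$ onto $N_q$ and kills $\D_q$.
So the type at $q$ is positive. Thus $\rho_0\in P_{n,n}$ vanishes
exactly on the irreducible curve $p(C_y)$ of bidegree $(n,n)$. It is
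therefore the equation of this smooth curve.
\end{proof}

\subsection{The degeneracy locus and its leaf space}

Conversely, let $x$ be a regular point of even type on a generalized
hyper-K\"ahler manifold $M$. Write $\psi=\rho_0$, and let
\[
\cS=\{\psi=0\}\subset M^c\times Q .
\]
This is a smooth hypersurface, fibred over $M^c$ by the characteristic
curves. On $\cS$, the form $\rho_2$ is nonzero and decomposable, with
kernel $\D$.

\begin{lemma}\label{lem:residue}
The Poincar\'e residue $\Omega$ of
$-\frac12\beta\wedge d\zeta\wedge d\eta$ along $\cS$ is a closed,
nowhere vanishing 3-form with values in $K_Q^{-1}$. Its kernel is
$\D\times0\subset TM^c\times TQ$.
\end{lemma}

\begin{proof}
From $d(\rho_2/\psi)=-H$ we get
$d\psi\wedge\rho_2=\psi(d\rho_2+\psi H)$. Work where
$\psi_\zeta=\partial_\zeta\psi\neq0$; the case $\psi_\eta\neq0$ is
symmetric. Let $\hat d$ be the full differential on $M^c\times Q$. Then
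\[
\beta\wedge d\zeta\wedge d\eta=\frac{\hat d\psi}{\psi}\wedge
\frac{\rho_2\wedge d\eta}{\psi_\zeta}+\text{a holomorphic form}.
\]
So $\Omega=-\rho_2\wedge d\eta/2\psi_\zeta$. It is closed, because
$\hat d(\beta\wedge d\zeta\wedge d\eta)=-H\wedge d\zeta\wedge d\eta$
has no pole.

Use $\eta$ and the point of $M^c$ as coordinates on $\cS$. The kernel
of $\Omega$ consists of the vectors with $\dot\eta=0$ whose component
$v$ along $M^c$ lies in $\D$. On $\cS$ we have $d\psi\wedge\rho_2=0$.
So $d\psi(v)=0$, and hence $\dot\zeta=0$ too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
By Lemma~\ref{lem:residue}, $\ker\Omega$ is a holomorphic foliation of
$\cS$ of codimension three, and $q$ is constant on its leaves. The
compact curve $S_x$ is nowhere tangent to it. Choose a real
six-dimensional submanifold $Z\subset\cS$ which contains $S_x$ and is
transverse to the leaves. Moving along the leaves retracts a
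neighbourhood of $S_x$ onto $Z$. This gives $Z$ a complex structure for
which the retraction is a holomorphic submersion. The map to $Q$, the
form $\Omega$ and the real structure all descend to the germ of $Z$
along $C=S_x$.

The normal bundle of $C$ is $N=T/\D$. Along $C$ the anchor has corank
two, and its determinant, a multiple of $\psi^2$, vanishes to order
two. So $N$ is the cokernel sheaf of the anchor. Dividing by $L^+$
gives a resolution on $Q$,
\[
0\to E_-(0,-1)\to E_+(1,0)\to N\to0 .
\]
Its first two terms become acyclic after twisting by $(-1,-1)$ or by
$(-2,0)$. So we have a twistor datum. The resolution also gives
$H^0(N(-1,0))=E_+$ and $H^0(N)=T$, and by symmetry
$H^0(N(0,-1))=E_-$. Hence the images of the curves $S_y$ form the
complete Kodaira family, and \eqref{eq:factor} recovers the two
hypercomplex structures of $M$.

It remains to compare the metrics. For generic $\eta_0$, the form
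$\beta=\rho_2/\psi$ is a rational function of $\zeta_0$, finite at
infinity. It has simple poles at the roots $\zeta_j$ of
$\psi(\cdot,\eta_0)$, with residues $\rho_2/\psi_\zeta$. Therefore
\[
\partial_{\zeta_0}\beta=-\sum_j\frac{(\rho_2/\psi_\zeta)(\zeta_j,\eta_0)}{(\zeta_j-\zeta_0)^2}.
\]
Since $\Omega=-\rho_2\wedge d\eta/2\psi_\zeta$, this is exactly
\eqref{eq:residue}. By Lemma~\ref{lem:dbeta}, the given form $\omega_+$
coincides with the trace pairing. So the datum is positive, and its
space of curves is isomorphic to $M$.

In the other direction, start from a positive datum and apply
Proposition~\ref{prop:curves}. The incidence variety
$\{(y,z):z\in C_y\}$ is identified with $\cS$. Its projection to $Z$ is
a submersion, because $N$ is globally generated. The kernel of this
projection contains $\D\times0$, and equals it because the type is two.
So $Z$ is the leaf space. The partial fraction expansion
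\eqref{eq:residue} shows that the residue of Lemma~\ref{lem:residue} is
the original form $\Omega$. The two constructions are thus inverse to
each other.
\end{proof}

\subsection{Example: Fixed and moving curves}

The correspondence yields a dichotomy which is not visible in the
defining equations.

\begin{corollary}
Near a regular point of even type, either the characteristic curve is
constant, or there is a nonzero Killing field preserving both
hypercomplex structures.
\end{corollary}

\begin{proof}
Define a vector field $X$ on $Z$ by
$i_X\Omega=p^*(d\zeta\wedge d\eta)$. It is globally holomorphic and
real, and its flow preserves $p$ and $\Omega$. So it induces an
infinitesimal automorphism of $M$. Since $X$ is vertical and $p$
immerses each $C_y$, this automorphism vanishes only if $X=0$ along all
the real curves, and hence on $Z$. In that case $p$ has rank one, and
its image is a fixed curve.
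\end{proof}

If $p$ is a submersion, then $X$ makes $Z$ locally a principal
$\C$-bundle over a neighbourhood of $p(C)$ in $Q$. The transition
functions are free holomorphic functions of $\zeta$ and $\eta$. The
manifold $M$ then consists of real curves of bidegree $(n,n)$ together
with a real trivialization of this bundle over them.

If $p$ has rank one, then $Z$ is a family of surfaces with twisted area
forms over a curve of genus $(n-1)^2$. For a constant structure on
$\R^{4n}$, it is the total space of $N$. Cut this along a pair of
conjugate circles in $C$, and reglue by conjugate fibrewise Hamiltonian
flows whose Hamiltonians vanish to third order along $C$. The normal
bundle and its pairing do not change, so we obtain a positive datum
depending on a free function of three variables. For $n=1$ this is the
construction of \cite{Pe}.

\begin{remark}
By Proposition~\ref{prop:generic}, Theorems~\ref{thm:odd}
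and~\ref{thm:even} together describe a dense open subset of every
connected generalized hyper-K\"ahler manifold of dimension at least
eight that has a regular point. They say nothing about the remaining
points, or about completeness of the metrics constructed.
\end{remark}

\end{document}
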